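\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\vp{\varphi}
\def\vr{\varrho}
\def\ve{\varepsilon}
\def\real{\mathbb{R}}
\def\dd{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\def\io{\int_\Omega}
\def\dive{\mathrm{div}\,}
\def\Int{\mathrm{Int}\,}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uniqueness and nonuniqueness for a multicomponent\\ porous medium model of tumor growth}
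\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krej\v c\'i, Rocca and Sprekels proved the existence of weak solutions to a three-dimensional tumor model, in which two Cahn--Hilliard equations with a singular potential and nonlinear mass sources are coupled to nutrient diffusion and to viscoelastic deformation. They left uniqueness open. For symmetric interaction coefficients, we show that the weak solution is unique, depends Lipschitz continuously on the data, and regularizes instantaneously, provided that the convex part of the potential is locally of class $C^{1,1}$ in the open Gibbs triangle. Nothing is required at the boundary of the triangle, so the obstacle and the logarithmic potential are both covered. The condition is sharp in the H\"older scale: for every $\alpha<1$ there is a $C^{1,\alpha}$ potential for which one set of data has a continuum of solutions. For an arbitrary convex potential, uniqueness holds as long as the three phases are linearly independent.
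\end{abstract}

{\bf Key words:} tumor model, porous medium, Cahn--Hilliard equation, mass source, singular potential, uniqueness, nonuniqueness.

\section*{Introduction}

Diffuse interface models describe a growing tumor by Cahn--Hilliard equations for the relative contents of the cell species. Two features are typical of them. Proliferation and death of cells produce mass sources, and a singular potential keeps the contents in their physical range. Existence of weak solutions in the presence of both features is known for many systems, see \cite{FLRS,RSS,Sch} for tumor growth and \cite{CFM,GLSt} for the related equations of image inpainting.

Uniqueness is harder. The classical argument tests the difference of two equations by the difference of the phase fields, and it uses that this difference has zero mean. With a source, one is left with the product of the difference of the masses and the difference of the mean chemical potentials. For a singular potential, the second factor is bounded, but it is not obviously small. This does no harm if the mass obeys a closed equation, as in the Cahn--Hilliard--Oono model. There one obtains uniqueness, together with a H\"older-type dependence on the mass \cite{GGM,CGRS}. For nonlinear sources, the results known to us require more regular solutions and are mostly two-dimensional \cite{GLRS,Lam,RSS,Sch}. The recent paper \cite{LRS} names nonlinear sources as an obstacle even to weak-strong uniqueness, and restricts itself to the conserved case for this reason.

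We study the model of Krej\v c\'i, Rocca and Sprekels \cite{KRS}. It treats the tissue as a deformable porous medium made of interstitial fluid, healthy cells and tumor cells. The main theorem of \cite{KRS} gives a global weak solution on a Lipschitz domain in $\real^3$, for a convex potential $\psi$ whose domain is the Gibbs triangle $\Theta$. The authors remark that uniqueness could be obtained only in special situations, such as smooth potentials with growth conditions together with restrictions on the interaction coefficients.

Assuming that the interaction coefficients are symmetric, we determine the H\"older regularity of $\psi$ that uniqueness requires. If $\psi$ is locally $C^{1,1}$ in the interior of $\Theta$, then the problem is well posed in the class of weak solutions of \cite{KRS}, however $\psi$ behaves at $\partial\Theta$ (Theorem \ref{t1}). For a general convex $\psi$, a solution can branch only at a time when the three phases are linearly dependent functions of $x$ (Theorem \ref{t2}). Such branching does occur for potentials of class $C^{1,\alpha}$, for every $\alpha<1$ (Theorem \ref{t3}). In particular, the hypotheses of \cite{KRS} do not imply uniqueness. Nonsymmetric interaction coefficients are admitted in the existence theorem of \cite{KRS}, but our uniqueness proof does not cover them, and we leave this case open.

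The proof of uniqueness needs neither separation from the pure phases nor continuity of the solution. We remove the mean of the difference of two solutions by subtracting a variation of one of them instead of a constant. The variation is chosen so that its pairing with the singular term is a Lipschitz function of the solution. Both kinds of variations that we use have appeared before in the study of a single chemical potential. Test functions supported away from the contact set fix its additive constant in the work of Blowey and Elliott \cite{BE}, and variations of the independent variable control its mean in sharp interface limits \cite{LM,Chen}. Here we apply them to differences, and absorb the resulting time derivative into a modified $V'$-norm. The counterexample starts from a planar stationary interface, at which a small change of mass forces a much larger change of shape. The nutrient then feeds this change back into the mass.

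{\bf Plan of the paper.} Section \ref{mod} recalls the model, and Section \ref{sta} contains the hypotheses and the results. Bounds valid for all weak solutions are derived in Section \ref{est}. The uniqueness theorems are proved in Section \ref{dep}, and the counterexample is constructed in Section \ref{cex}.

\section{The model}\label{mod}

Let $\Omega\subset\real^3$ be a bounded connected open set with Lipschitz boundary, and let $T>0$. The unknowns are the relative contents $\vp_0,\vp_1,\vp_2$ of fluid, healthy tissue and tumor tissue, their chemical potentials $\mu_0,\mu_1,\mu_2$, the pressure $p$, the volume change $w$, and the nutrient content $\vr$. We write $\vp=(\vp_1,\vp_2)$. A dot denotes the time derivative and a bar the mean value over $\Omega$. The system of \cite{KRS} is
\begin{align}
&\dot\vp_i-\sum_{j=0}^2c_{ij}\Delta\mu_j=S_i,\quad i=0,1,2,\label{e1}\\
&\dot\vr-D\Delta\vr+A(\vp)\vr=0,\label{e2}\\
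&\nu\dot w+E(\vp)w-p=\overline{E(\vp)w-p},\label{e3}\\
&(\mu_1,\mu_2)\in-\Delta\vp+\partial\psi(\vp)+\nabla_{\!\vp}g(\vp)+\tfrac12w^2\nabla_{\!\vp}E(\vp),\label{e4}\\
&S_0=-\gamma(\vr)\bar\vp_0(1-\vp_0),\quad S_1=\gamma(\vr)\bar\vp_0\vp_1,\quad S_2=\gamma(\vr)\bar\vp_0\vp_2,\label{e5}\\
&\mu_0=p,\quad w=\vp_0-f(p),\label{e6}
\end{align}
with $\vp_0+\vp_1+\vp_2=1$ and with the initial and boundary conditions
\begin{align}
&\vp(0)=\vp^0,\quad w(0)=w^0,\quad \vr(0)=\vr^0\quad\mbox{in }\Omega,\label{ini}\\
&\partial_n\vp=0,\quad\partial_n\mu_i=0,\quad -D\partial_n\vr=\kappa(\vr-\vr^*)\quad\mbox{on }\partial\Omega\times(0,T).\label{bc}
\end{align}
Here $D,\nu,\kappa$ are positive constants, $A$ is the consumption rate, $E$ the elasticity modulus, $\gamma$ the growth rate, and $\vr^*$ the exterior nutrient concentration. The convex function $\psi$ confines $\vp$ to the triangle
\[
\Theta=\{v\in\real^2:\ v_1\ge0,\ v_2\ge0,\ v_1+v_2\le1\}.
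\]
We refer to \cite{KRS} for the derivation.

\section{Statement of the problem}\label{sta}

We put $H=L^2(\Omega)$ and $V=W^{1,2}(\Omega)$, and use the same letters for vector-valued functions. The norm in $H$ is $|\cdot|_H$. The symbol $(\cdot,\cdot)$ stands for the scalar product in $H$ and for the duality between $V'$ and $V$. On $H$ we consider the convex lower semicontinuous functional
\[
\Phi(v)=\io\Big(\frac12|\nabla v|^2+\psi(v)\Big)\dd x\quad\mbox{for }v\in V,\qquad\Phi(v)=+\infty\quad\mbox{otherwise}.
\]

\begin{hypo}\label{h1}
There is a constant $K\ge1$ such that the following holds.
\begin{itemize}
\item[{\rm(i)}] $c_{ij}=c_{ji}$, $\sum_{j=0}^2c_{ij}=0$ for each $i$, and $M=(c_{ij})_{i,j=1,2}$ is positive definite;
\item[{\rm(ii)}] $E,A:\real^2\to[0,K]$ and $\nabla_{\!\vp}E$ are Lipschitz continuous;
\item[{\rm(iii)}] $\gamma\in C^1(\real)$ and $|\gamma|,|\gamma'|\le K$;
\item[{\rm(iv)}] $f\in C^1(\real)$, and $f'$ lies between two positive constants;
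\item[{\rm(v)}] $\psi:\real^2\to[0,+\infty]$ is convex and lower semicontinuous, and the closure of its domain is $\Theta$;
\item[{\rm(vi)}] $g\in C^2(\Theta)$;
\item[{\rm(vii)}] $\Phi(\vp^0)<\infty$, $\overline{\vp^0}\in\Int\Theta$, $w^0,\vr^0\in V\cap L^\infty(\Omega)$, and $\overline{w^0}=0$;
\item[{\rm(viii)}] $\vr^*\in L^\infty(\partial\Omega\times(0,T))\cap W^{1,2}(0,T;L^2(\partial\Omega))$.
\end{itemize}
\end{hypo}

Let us compare this with the hypothesis in \cite{KRS}. We have added the symmetry of $(c_{ij})$, which is Onsager's relation. We have also added the Lipschitz continuity of the function $\nabla_{\!\vp}E$ occurring in \eqref{e4}. The finiteness of $\Phi(\vp^0)$ is not listed in \cite{KRS}, but it enters the energy estimate there, and \eqref{chain} below shows that it is necessary.

On the other hand, we have dropped the conditions (v1), (v2) of \cite{KRS}. They ask that, on certain compact sets $\mathcal C\subset\Int\Theta$, the graph $\partial\psi$ be bounded and satisfy $r'|\xi-\hat\xi|\le(\xi-\hat\xi)\cdot(v-\hat v)+c'$ for $\hat v\in\mathcal C$, $\xi\in\partial\psi(v)$, $\hat\xi\in\partial\psi(\hat v)$. Both follow from (v) by a classical argument (cf.~\cite{KNP}). Choose $r>0$ such that the closed $r$-neighborhood of $\mathcal C$ lies in $\Int\Theta$, and let $c_0$ be the maximum of $\psi$ on it. The subgradient inequality at the point $\hat v+r\xi/|\xi|$ gives
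\begin{equation}\label{knp}
r|\xi|\le\xi\cdot(v-\hat v)+c_0\qquad\mbox{for }\hat v\in\mathcal C,\ \xi\in\partial\psi(v).
\end{equation}
Taking $v=\hat v$ we get (v1), and then (v2) follows since $\Theta$ is bounded.

We eliminate $\vp_0=1-\vp_1-\vp_2$ and $p=f^{-1}(\vp_0-w)$, and put
\begin{equation}\label{defs}
\begin{aligned}
&m=(\mu_1-p,\mu_2-p),&&S=(S_1,S_2),\\
&G=\nabla_{\!\vp}g(\vp)+\tfrac12w^2\nabla_{\!\vp}E(\vp)-(p,p),\qquad&&\zeta=m-G.
\end{aligned}
\end{equation}
A {\em weak solution} consists of functions
\begin{gather*}
\vp\in L^\infty(0,T;V)\cap W^{1,2}(0,T;V'),\qquad\mu_i\in L^2(0,T;V),\\
w\in L^\infty(\Omega\times(0,T))\cap W^{1,\infty}(0,T;V),\qquad\vr\in L^\infty(0,T;V)\cap W^{1,2}(0,T;H),
\end{gather*}
which satisfy \eqref{e3} and \eqref{e5}--\eqref{ini} almost everywhere and, for a.\,e.~$t$,
\begin{align}
&(\dot\vp,v)+(M\nabla m,\nabla v)=(S,v)\quad\forall v\in V,\label{w1}\\
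&(\dot\vr+A(\vp)\vr,v)+D(\nabla\vr,\nabla v)+\kappa\int_{\partial\Omega}(\vr-\vr^*)v\dd s(x)=0\quad\forall v\in V,\label{w2}\\
&\zeta\in\partial\Phi(\vp).\label{w3}
\end{align}
This is the notion of solution in \cite{KRS}. Indeed, the equation for $\vp_0$ is the negative sum of the two equations in \eqref{w1}, and \eqref{w3} is the variational inequality used there. Note that $\vp\in C([0,T];H)$, and that $\vp(t)$ belongs to $V$ and takes values in $\Theta$ for every $t$. In view of the above comments, the main theorem of \cite{KRS} yields the following.

\begin{theorem}[\cite{KRS}]\label{t0}
Under Hypothesis \ref{h1} there exists a weak solution.
\end{theorem}

We say that the data have {\em size at most $L$} if all the numbers
\[
\Phi(\vp^0),\quad 1/\overline{\vp_i^0}\ \ (i=0,1,2),\quad\|w^0\|_{V\cap L^\infty(\Omega)},\quad\|\vr^0\|_V,\quad\|\vr^*\|_{W^{1,2}(0,T;L^2(\partial\Omega))}
\]
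are at most $L$. Our first result is the following.

\begin{theorem}\label{t1}
Let Hypothesis \ref{h1} hold, and let $\psi$ be locally of class $C^{1,1}$ in $\Int\Theta$. Then there is exactly one weak solution, the chemical potentials included. For every $L$ there is a constant $C$ such that any two solutions with data of size at most $L$ satisfy
\begin{align}
&\|\vp-\tilde\vp\|_{C([0,T];V')\cap L^2(0,T;V)}+\|w-\tilde w\|_{C([0,T];H)}+\|\vr-\tilde\vr\|_{C([0,T];H)\cap L^2(0,T;V)}\nonumber\\
&\qquad\le C\Big(\|\vp^0-\tilde\vp^0\|_{V'}+|w^0-\tilde w^0|_H+|\vr^0-\tilde\vr^0|_H+\|\vr^*-\tilde\vr^*\|_{L^2(\partial\Omega\times(0,T))}\Big).\label{lip}
\end{align}
Moreover, each of them satisfies, for all $\tau\in(0,T)$,
\begin{align}
&\|\dot\vp\|_{L^\infty(\tau,T;V')\cap L^2(\tau,T;V)}+\|\dot\vr\|_{L^\infty(\tau,T;H)\cap L^2(\tau,T;V)}\nonumber\\
&\qquad+\|\Delta\vp\|_{L^\infty(\tau,T;H)}+\sum_{i=0}^2\|\mu_i\|_{L^\infty(\tau,T;V)}\le C\tau^{-1/2}.\label{reg}
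\end{align}
\end{theorem}

The theorem applies to the indicator function of $\Theta$ and to the logarithmic potential $\log3+\sum_{i=0}^2\vp_i\log\vp_i$. The masses of the two solutions in \eqref{lip} need not agree.

For a general $\psi$, let $\OO\subset\Int\Theta$ be the open, possibly empty, set of points in a neighborhood of which $\psi$ is of class $C^{1,1}$. We call a function $v\in V$ with values in $\Theta$ {\em nondegenerate} if at least one of the following conditions holds:
\begin{itemize}
\item the functions $1-v_1-v_2$, $v_1$, $v_2$ are linearly independent in $H$;
\item the set $\{x\in\Omega:v(x)\in\OO\}$ has positive measure.
\end{itemize}

\begin{theorem}\label{t2}
Let Hypothesis \ref{h1} hold, and consider a weak solution such that $\vp(t)$ is nondegenerate for all $t\in[0,T]$. Then it is the only weak solution with its data. Furthermore, \eqref{lip} holds for every other weak solution with data of size at most $L$, with $C$ depending on $L$ and on the first solution.
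\end{theorem}

Linear independence is an open condition in $H$. So, for every $\psi$, linearly independent initial phases determine the solution up to the first time at which the phases become dependent, and this time is positive. The last result shows that the assumptions on $\psi$ in Theorem \ref{t1} and on $\vp(t)$ in Theorem \ref{t2} cannot be omitted.

\begin{theorem}\label{t3}
Let $\alpha\in(0,1)$ and $T>0$. There exist a rectangular box $\Omega$ and coefficients and data satisfying Hypothesis \ref{h1}, with $\psi|_\Theta\in C^{1,\alpha}(\Theta)$, for which there is a continuum of weak solutions with pairwise different $\vp$. One of them is stationary and takes values in a compact subset of $\Int\Theta$.
\end{theorem}

We close this section with some standard tools. If $\zeta\in\partial\Phi(v)$, then
\begin{equation}\label{split}
\zeta=-\Delta v+\xi,\qquad\xi\in\partial\psi(v)\ \mbox{ a.\,e.},\qquad|\Delta v|_H^2+|\xi|_H^2\le|\zeta|_H^2,
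\end{equation}
where $\Delta$ is the weak Neumann Laplacian. To see this, let $\psi^\ve$ be the Yosida approximation of $\psi$ and solve $v_\ve-\Delta v_\ve+\nabla_{\!\vp}\psi^\ve(v_\ve)=v+\zeta$. Since $(-\Delta v_\ve,\nabla_{\!\vp}\psi^\ve(v_\ve))\ge0$, both factors are bounded in $H$. Then $v_\ve\to v$ in $H$ by \cite[Th\'eor\`eme 2.4]{Bre}, and \eqref{split} follows in the limit.

For $v\in V'$, let $Nv\in V$ be the solution with zero mean of $(\nabla Nv,\nabla z)=(v-\bar v,z)$ for all $z\in V$, and put $\NN=M^{-1}N$. Since $M$ is symmetric, so is the bilinear form $(v,\NN z)$. The expression $(v,\NN v)+|\bar v|^2$ is equivalent to $\|v\|_{V'}^2$. Equation \eqref{w1} can be written as
\begin{equation}\label{inv}
m=\bar m+\NN(S-\dot\vp),\qquad\dot{\bar\vp}=\bar S.
\end{equation}
For $\delta>0$ and for smooth open sets $\omega$ with $\overline\omega\subset\Omega$, interpolation and interior elliptic regularity give
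\begin{equation}\label{int}
|v|_H^2\le\delta|\nabla v|_H^2+C_\delta\|v\|_{V'}^2,\qquad\|\NN v\|_{W^{2,2}(\omega)}\le C_\omega|v|_H.
\end{equation}

\section{Estimates for weak solutions}\label{est}

We need bounds for all weak solutions, and not only for those constructed in \cite{KRS}. From now on, $C$ and $c$ denote positive constants which may depend on $\Omega$, $T$, $L$ and the coefficients.

\begin{propo}\label{p1}
Every weak solution with data of size at most $L$ satisfies
\begin{gather}
\bar\vp_i(t)\ge\overline{\vp_i^0}\,\mathrm e^{-Kt}\quad\mbox{for }t\in[0,T],\ i=0,1,2,\label{b1}\\
\|\zeta\|_V\le C(1+|\nabla\zeta|_H)\quad\mbox{for a.\,e. }t,\label{b2}\\
\|\vp\|_V+\|w\|_{V\cap L^\infty(\Omega)}+\|\dot w\|_V+\|G\|_V+\|\vr\|_V\le C\quad\mbox{for a.\,e. }t,\label{b3}\\
\int_0^T\big(\|\dot\vp\|_{V'}^2+\|\zeta\|_V^2+|\dot\vr|_H^2\big)\dd t\le C.\label{b4}
\end{gather}
\end{propo}

\begin{proof}
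We have $|S_0|\le K\bar\vp_0$ and $|S_i|\le K\vp_i$ for $i=1,2$. Hence $|\dot{\bar\vp}_i|\le K\bar\vp_i$ for $i=0,1,2$, which gives \eqref{b1}. Thus \eqref{knp} applies with $\hat v=\bar\vp(t)$. With $\xi$ as in \eqref{split} we get
\[
r|\Omega||\bar\zeta|\le r\io|\xi|\dd x\le(\xi,\vp-\bar\vp)+C\le(\zeta-\bar\zeta,\vp-\bar\vp)+C.
\]
Since $\vp$ is bounded, Poincar\'e's inequality yields \eqref{b2}.

Equation \eqref{w2} is linear in $\vr$ with a bounded coefficient, and the bounds for $\vr$ are the usual ones obtained by testing with $\vr$ and $\dot\vr$. Since $|p|\le C(1+|w|)$, Gronwall's lemma applied to \eqref{e3} bounds $w$, and then $\dot w$ and $G$, in $L^\infty(\Omega\times(0,T))$. Differentiating \eqref{e3} and \eqref{defs} in space, we find
\begin{equation}\label{gradw}
|\nabla\dot w|+|\nabla G|\le C(|\nabla w|+|\nabla\vp|)\quad\mbox{a.\,e.}
\end{equation}
In particular, $\zeta\in L^2(0,T;V)$.

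The extension of $\Phi$ by $+\infty$ to the Hilbert space $V'$ is convex and lower semicontinuous, because its sublevel sets are weakly compact in $V$. Up to the Riesz isomorphism, $\zeta(t)$ is a subgradient of this extension at $\vp(t)$. By the chain rule \cite[Lemme 3.3]{Bre}, the function $\Phi(\vp)$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{chain}
\ddt\Phi(\vp)=(\dot\vp,\zeta)=(S,\zeta)-(M\nabla\zeta,\nabla\zeta)-(M\nabla G,\nabla\zeta).
\end{equation}
As $S$ is bounded, \eqref{b2} and \eqref{gradw} lead to
\[
\ddt\big(\Phi(\vp)+|\nabla w|_H^2\big)+c|\nabla\zeta|_H^2\le C\big(1+\Phi(\vp)+|\nabla w|_H^2\big).
\]
Gronwall's lemma, \eqref{gradw} and \eqref{w1} give the remaining bounds.
\end{proof}

\section{Continuous dependence}\label{dep}

\subsection{Variations of the phase field}

A {\em variation} is a pair $\theta=(X,h)$ with $X\in C_c^\infty(\Omega;\real^3)$ and $h\in C_c^\infty(\Omega\times\OO;\real^2)$. We extend $h$ by zero to $\Omega\times\real^2$, and take $h=0$ if $\OO$ is empty. For $v\in V$ we put
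\[
\chi_\theta[v]=(X\cdot\nabla)v+h(\cdot,v),\qquad b_\theta[v]=\overline{\chi_\theta[v]}=\frac1{|\Omega|}\io\big(h(x,v)-v\,\dive X\big)\dd x\in\real^2.
\]
The last formula shows that $b_\theta$ is continuous with respect to the norm of $H$. The following three lemmas say that variations can change the mass in any direction, that they do not see the singularities of $\psi$, and that they are regular enough in time.

\begin{lemma}\label{l1}
Let $v\in V$ take values in $\Theta$.
\begin{itemize}
\item[{\rm(i)}] If $v$ is nondegenerate, then the vectors $b_\theta[v]$ span $\real^2$ as $\theta$ runs over all variations.
\item[{\rm(ii)}] If $\OO=\Int\Theta$ and $\bar v\in\Int\Theta$, then $v$ is nondegenerate.
\end{itemize}
\end{lemma}

\begin{proof}
The function $v$ is degenerate if and only if $v\notin\OO$ a.\,e.\ and $e\cdot v$ is constant for some vector $e\ne0$.

(i) Let $e\ne0$ be orthogonal to all $b_\theta[v]$. Taking $h=0$ we get $\nabla(e\cdot v)=0$, so $e\cdot v$ is constant. Taking $X=0$ and $h=ke$ with arbitrary $0\le k\in C_c^\infty(\Omega\times\OO)$, we get $v\notin\OO$ a.\,e. Hence $v$ is degenerate.

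(ii) If $v$ were degenerate, its values would lie in the intersection of $\partial\Theta$ with a line through $\bar v$. This intersection consists of two points. A function in $V$ with at most two values is constant, since $\Omega$ is connected. So $\bar v\in\partial\Theta$, which is a contradiction.
\end{proof}

\begin{lemma}\label{l2}
Let $\theta$ be a variation, $\zeta\in\partial\Phi(v)$, and $\tilde\zeta\in\partial\Phi(\tilde v)$. Then
\[
\big|(\zeta-\tilde\zeta,\chi_\theta[v])\big|\le C\big(1+|\zeta|_H+|\tilde\zeta|_H\big)\|v-\tilde v\|_V,
\]
where $C$ depends only on $\Omega$, $\theta$, $\psi$ and an upper bound for $\|v\|_V+\|\tilde v\|_V$.
\end{lemma}

\begin{proof}
We have $|\chi_\theta[v]-\chi_\theta[\tilde v]|_H\le C\|v-\tilde v\|_V$. It is therefore enough to prove the same bound for $(\zeta,\chi_\theta[v])-(\tilde\zeta,\chi_\theta[\tilde v])$, and we may treat $X$ and $h$ separately. Let $\xi,\tilde\xi$ be as in \eqref{split}.

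For small $|s|$, the map $T_s(x)=x+sX(x)$ is a diffeomorphism of $\Omega$, and
\[
\Phi(v\circ T_s)-\Phi(v)\ge(\zeta,v\circ T_s-v).
\]
A change of variables shows that the left-hand side is differentiable in $s$. Also, $(v\circ T_s-v)/s\to(X\cdot\nabla)v$ in $H$. Letting $s\to0$ from both sides, we obtain
\[
(\zeta,(X\cdot\nabla)v)=\io\Big(\sum_{k,l=1}^3\partial_kX_l\,\partial_kv\cdot\partial_lv-\Big(\frac12|\nabla v|^2+\psi(v)\Big)\dive X\Big)\dd x.
\]
We subtract the same identity for $\tilde v$. The gradient terms differ by at most $C\|v-\tilde v\|_V$. For the potential terms we use $|\psi(v)-\psi(\tilde v)|\le(|\xi|+|\tilde\xi|)|v-\tilde v|$ and \eqref{split}.

Next, define $k(x,u)=\nabla_{\!\vp}\psi(u)\cdot h(x,u)$ for $u\in\OO$, and $k(x,u)=0$ otherwise. By the definition of $\OO$, this function is Lipschitz continuous in $u$, uniformly in $x$. Moreover, $\xi\cdot h(\cdot,v)=k(\cdot,v)$ a.\,e., and likewise for $\tilde v$. Hence
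\begin{align*}
(\zeta,h(\cdot,v))-(\tilde\zeta,h(\cdot,\tilde v))&=\big(\nabla(v-\tilde v),\nabla[h(\cdot,v)]\big)-\big(\Delta\tilde v,h(\cdot,v)-h(\cdot,\tilde v)\big)\\
&\quad+\io\big(k(x,v)-k(x,\tilde v)\big)\dd x.
\end{align*}
By \eqref{split}, this is bounded in absolute value by $C(1+|\tilde\zeta|_H)\|v-\tilde v\|_V$.
\end{proof}

\begin{lemma}\label{l3}
Let $\theta$ be a variation, and let $\omega$ be a smooth open set with $\overline\omega\subset\Omega$ which contains the supports in $x$ of $X$ and $h$. Let
\[
\vp\in L^\infty(0,T;V)\cap W^{1,2}(0,T;V'),\qquad z\in W^{1,2}(0,T;V)\cap L^\infty(0,T;W^{2,2}(\omega)).
\]
Then $t\mapsto(z,\chi_\theta[\vp])$ is absolutely continuous, and
\[
\Big|\ddt(z,\chi_\theta[\vp])-(\dot z,\chi_\theta[\vp])\Big|\le C\|\dot\vp\|_{V'}\|z\|_{W^{2,2}(\omega)}\quad\mbox{a.\,e.},
\]
where $C$ depends only on $\theta$, $\omega$ and a bound for $\|\vp\|_{L^\infty(0,T;V)}$.
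\end{lemma}

\begin{proof}
We have $(z,\chi_\theta[\vp])=-(\vp,(X\cdot\nabla)z+z\,\dive X)+(z,h(\cdot,\vp))$. If $\vp\in C^1([0,T];V)$, then the difference to be estimated equals $(\dot\vp,Z)$ with
\[
Z=-(X\cdot\nabla)z-z\,\dive X+\big(D_uh(\cdot,\vp)\big)^{\top}z.
\]
The embedding $W^{2,2}(\omega)\subset L^\infty(\omega)$ gives $\|Z\|_V\le C(1+\|\vp\|_V)\|z\|_{W^{2,2}(\omega)}$. In general, we reflect $\vp$ at $t=0$ and $t=T$ and mollify in time. The approximations keep the bound in $L^\infty(0,T;V)$ and converge in $L^2(0,T;V)\cap W^{1,2}(0,T;V')\cap C([0,T];H)$. So we can pass to the limit in the inequality integrated over any time interval.
\end{proof}

\subsection{Estimates for the difference of two solutions}

For two weak solutions we put
\[
U=\vp-\tilde\vp,\quad W=w-\tilde w,\quad R=\vr-\tilde\vr,\quad d=\|U\|_{V'}^2+|W|_H^2+|R|_H^2.
\]

\begin{propo}\label{p2}
Let $\KK$ be a set of nondegenerate functions which is compact in $H$. Let two weak solutions satisfy \eqref{b3}--\eqref{b4}, and let $\vp(t)\in\KK$ for all $t$. Then, for $0\le s\le t\le T$,
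\begin{equation}\label{diff}
d(t)+\int_s^t\big(\|U\|_V^2+\|R\|_V^2\big)\dd\tau\le C\Big(d(s)+\int_s^t\|\vr^*-\tilde\vr^*\|_{L^2(\partial\Omega)}^2\dd\tau\Big).
\end{equation}
The constant depends on the solutions only through $\KK$ and the bounds \eqref{b3}--\eqref{b4}. If the data coincide, then also $\mu_i=\tilde\mu_i$ for $i=0,1,2$.
\end{propo}

\begin{proof}
The function $\ell=1+|\zeta|_H+|\tilde\zeta|_H+\|\dot\vp\|_{V'}$ is bounded in $L^2(0,T)$ by \eqref{b4}.

We first construct a corrector for the mean. By Lemma \ref{l1}\,(i), the continuity of $b_\theta$, and compactness, there are variations $\theta_1,\dots,\theta_J$ such that the $2\times J$ matrix $b[v]$ with columns $b_{\theta_j}[v]$ has rank two for all $v\in\KK$. Again by compactness, $b[v]b[v]^\top$ is uniformly positive definite on $\KK$. With $b=b[\vp(t)]$ we define
\[
a=b^\top(bb^\top)^{-1}\bar U\in\real^J,\qquad Y=\sum_{j=1}^Ja_j\chi_{\theta_j}[\vp].
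\]
Then $\bar Y=ba=\bar U$. Lemma \ref{l3} with constant $z$ gives $|\dot b|\le C\ell$, and $\dot{\bar U}$ is the mean of $S-\tilde S$. Consequently,
\begin{equation}\label{ab}
|a|+|Y|_H\le C|\bar U|,\qquad|\dot a|\le C\big(|S-\tilde S|_H+\ell|\bar U|\big).
\end{equation}

Since $U-Y$ has zero mean, the mean chemical potentials drop out when we test the difference of the equations \eqref{inv} by it:
\begin{equation}\label{test}
(\NN\dot U,U-Y)+(\zeta-\tilde\zeta,U-Y)=\big(\NN(S-\tilde S)-(G-\tilde G),U-Y\big).
\end{equation}
By \eqref{ab}, the right-hand side is at most $C(|S-\tilde S|_H+|G-\tilde G|_H)|U|_H$. The monotonicity of $\partial\psi$ and Lemma \ref{l2} yield
\[
(\zeta-\tilde\zeta,U-Y)\ge|\nabla U|_H^2-C\ell|\bar U|\,\|U\|_V.
\]
By the symmetry of $\NN$ we have $(\NN\dot U,U)=\frac12\ddt(\NN U,U)$. Finally, we apply Lemma \ref{l3} with $z=\NN U$, which is admissible by \eqref{int}. Together with \eqref{ab}, it gives
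\[
\Big|\ddt(\NN U,Y)-(\NN\dot U,Y)\Big|\le C\big(|\dot a|+\ell|a|\big)|U|_H\le C\big(|S-\tilde S|_H+\ell|\bar U|\big)|U|_H.
\]
Now put
\[
\EE=\frac12(\NN U,U)-(\NN U,Y)+\lambda|\bar U|^2.
\]
As $|(\NN U,Y)|\le C(\NN U,U)^{1/2}|\bar U|$, we can fix $\lambda$ so large that $c\|U\|_{V'}^2\le\EE\le C\|U\|_{V'}^2$. We also have $\ddt|\bar U|^2\le C|S-\tilde S|_H|U|_H$. Thus \eqref{test} implies
\begin{equation}\label{key}
\dot\EE+|\nabla U|_H^2\le C\ell|\bar U|\,\|U\|_V+C\big(|S-\tilde S|_H+|G-\tilde G|_H\big)|U|_H.
\end{equation}

It remains to treat the couplings. The functions $\vp,\tilde\vp,w,\tilde w$ are bounded, so Hypothesis \ref{h1} and \eqref{e3} give
\begin{equation}\label{coup}
|S-\tilde S|_H\le C(|U|_H+|R|_H),\qquad|G-\tilde G|_H+|\dot W|_H\le C(|U|_H+|W|_H).
\end{equation}
We test the difference of the equations \eqref{w2} by $R$. Since
\[
|((A(\vp)-A(\tilde\vp))\tilde\vr,R)|\le C\|U\|_{L^4(\Omega)}\|\tilde\vr\|_{L^4(\Omega)}|R|_H\le C\|U\|_V|R|_H,
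\]
we obtain
\[
\ddt|R|_H^2+2D|\nabla R|_H^2\le C\|U\|_V|R|_H+\kappa\|\vr^*-\tilde\vr^*\|_{L^2(\partial\Omega)}^2.
\]
The function $\EE_1=\EE+|W|_H^2+|R|_H^2$ is equivalent to $d$. Adding the estimates, and using Young's inequality and \eqref{int}, we arrive at
\[
\dot\EE_1+c\big(\|U\|_V^2+\|R\|_V^2\big)\le C\ell^2\EE_1+\kappa\|\vr^*-\tilde\vr^*\|_{L^2(\partial\Omega)}^2.
\]
Now \eqref{diff} follows from Gronwall's lemma.

If the data coincide, then $U,W,R$ vanish, and so do $p-\tilde p$ and $G-\tilde G$. By \eqref{inv}, the difference $\zeta-\tilde\zeta=m-\tilde m$ does not depend on $x$. By Lemma \ref{l2}, it is orthogonal to all columns of $b$. Hence it is zero.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Theorem \ref{t2} follows from Propositions \ref{p1} and \ref{p2} with $\KK=\{\vp(t):t\in[0,T]\}$.

In Theorem \ref{t1} we have $\OO=\Int\Theta$. Let $\KK$ be the set of all $v\in V$ with values in $\Theta$ such that
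\[
\|v\|_V\le C,\qquad\min\{\bar v_1,\bar v_2,1-\bar v_1-\bar v_2\}\ge\mathrm e^{-KT}/L,
\]
with $C$ from \eqref{b3}. This set is compact in $H$, and its elements are nondegenerate by Lemma \ref{l1}\,(ii). By Proposition \ref{p1}, it contains the orbit of every solution with data of size at most $L$. So Theorem \ref{t0} and Proposition \ref{p2} give existence, uniqueness and \eqref{lip}.

To prove \eqref{reg}, let $0<\delta<T-\tau$. We apply Proposition \ref{p2} on $[0,T-\delta]$ to the solution and to its time translate by $\delta$. By \eqref{b3}--\eqref{b4} and Hypothesis \ref{h1}\,(viii),
\[
\int_0^{T-\delta}\big(d(s)+\|\vr^*(s+\delta)-\vr^*(s)\|_{L^2(\partial\Omega)}^2\big)\dd s\le C\delta^2.
\]
We choose $s\in(0,\tau)$ with $d(s)\le C\delta^2/\tau$, divide \eqref{diff} by $\delta^2$, and let $\delta\to0$. This gives the bounds for $\dot\vp$ and $\dot\vr$. By \eqref{inv}, \eqref{b2} and \eqref{b3} we have $\|\zeta\|_V\le C(1+\|\dot\vp\|_{V'})$. The bounds for $\mu_i$ and $\Delta\vp$ then follow from \eqref{defs} and \eqref{split}.\qed

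\begin{remark}
The derivation of \eqref{key} does not use the form of $S$ and $G$. It also applies without change to a scalar $\vp$, with $\Theta$ an interval. In that case a degenerate function is constant, so that Lemma \ref{l1}\,(ii) is immediate. Consider therefore the scalar Cahn--Hilliard equation in three dimensions, with the logarithmic or the double obstacle potential and with any source that is Lipschitz continuous from $H$ to $H$. Its weak solutions with $\vp\in L^\infty(0,T;V)\cap W^{1,2}(0,T;V')$ and $\mu\in L^2(0,T;V)$ are unique as long as $\bar\vp$ stays in $\Int\Theta$.
\end{remark}

\section{Nonuniqueness}\label{cex}

We fix $\alpha\in(0,1)$ and put $q=1+\alpha$. In Subsection \ref{c1} we choose the coefficients and a stationary solution. In Subsection \ref{c2} we perturb the initial nutrient by $\ve$, and show that the solution leaves the stationary state at a rate independent of $\ve$. In Subsection \ref{c3} we let $\ve\to0$.

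\subsection{The potential and a stationary solution}\label{c1}

For $(y,s)\in\real^2$ put
\[
r=(|y|^q+|s|^q)^{1/q},\qquad P(y,s)=(r-s)^q.
\]
The function $P$ is convex, because $r-s$ is convex and nonnegative. It is locally $C^{1,\alpha}$ away from the origin and positively homogeneous of degree $1+\alpha$. Hence it is $C^{1,\alpha}$ on all bounded sets. We have $P(0,s)=(2s_-)^q$ and $\partial_yP(0,s)=0$, and we claim that
\begin{align}
P(y,s)&\le|y|^{q^2}s^{-\alpha q}&&\mbox{for }s>0,\label{P1}\\
P(y,s)-P(0,s)&\ge q^{-q}\Big(\frac{|y|^q}{(|y|+s_+)^\alpha}\Big)^q&&\mbox{for }y\ne0,\ s\in\real.\label{P2}
\end{align}
For $s>0$, both inequalities follow from
\[
qs^\alpha(r-s)\le r^q-s^q=|y|^q\le qr^\alpha(r-s),\qquad r\le|y|+s.
\]
For $s\le0$, the convexity of the $q$-th power gives $(r+|s|)^q-(2|s|)^q\ge r^q-|s|^q=|y|^q$, which implies \eqref{P2}.

In the phase plane we use the orthonormal coordinates $(y,z)$ defined by
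\[
\vp=\big(\tfrac13,\tfrac13\big)+y\,e_y+z\,e_z,\qquad e_y=\tfrac1{\sqrt2}(1,1),\quad e_z=\tfrac1{\sqrt2}(1,-1).
\]
On $\Theta$ we have $|y|\le\sqrt2/3$ and $|z|\le1/\sqrt2$. Let $z_0=1/4$. The segment $\{y=0,\ |z|\le z_0\}$ lies in $\Int\Theta$. We define
\[
F(y,z)=P(y,z^2-z_0^2),\qquad\Lambda=\max_{[-1,1]^2}|\partial_sP|,\qquad\psi_0=F+\Lambda z^2.
\]
Writing $P$ as the supremum of its tangent planes, we see that on $[-1,1]^2$ the function $\psi_0$ is a supremum of functions $l_0+l_1y+(l_2+\Lambda)z^2$ with $|l_2|\le\Lambda$. So $\psi_0$ is convex there. We choose
\begin{gather*}
\psi=\psi_0\ \mbox{ on }\Theta,\qquad\psi=+\infty\ \mbox{ outside }\Theta,\qquad g=-\Lambda z^2,\\
A=\min\{1,\,|y|+(z^2-z_0^2)_+\},\qquad E=1,\qquad f(p)=p,\qquad D=\nu=\kappa=1,\qquad\vr^*=1.
\end{gather*}
The truncation in $A$ is not active on $\Theta$. We let $M$ be the identity matrix, which determines all $c_{ij}$. We take $K=2$ and any $\gamma$ as in Hypothesis \ref{h1}\,(iii) with $\gamma(\vr)=\vr-1$ on $[0,1]$.

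Since $q<2$, the number $l=\int_0^{z_0}(2F(0,z))^{-1/2}\dd z$ is finite. So the solution of $\hat z'=\sqrt{2F(0,\hat z)}$, $\hat z(0)=0$, reaches $\pm z_0$ at $\pm l$. Extended by these constants, it is an odd function of class $C^2(\real)$ with $\hat z''=\partial_zF(0,\hat z)$. Put
\[
\Omega=(-l-1,l+1)\times(0,1)^2,\qquad\Omega_\pm=\{x\in\Omega:\pm x_1>l\},\qquad\hat\vp(x)=\big(\tfrac13,\tfrac13\big)+\hat z(x_1)e_z.
\]
Then $-\Delta\hat\vp+\nabla_{\!\vp}(\psi+g)(\hat\vp)=0$, $\partial_n\hat\vp=0$, $\hat\vp_0=1/3$, and $A(\hat\vp)=0$. Therefore
\[
\vp=\hat\vp,\qquad w=0,\qquad\vr=1,\qquad\mu_0=\tfrac13,\qquad\mu_1=\mu_2=0
\]
is a stationary solution, and Hypothesis \ref{h1} holds. We mark the quantities \eqref{defs} for this solution by a hat.

\subsection{Estimates independent of $\ve$}\label{c2}

For $\ve\in(0,1)$, Theorem \ref{t0} provides a weak solution with the initial data $\vp^0=\hat\vp$, $w^0=0$, $\vr^0=1-\ve$. We omit the index $\ve$, and all constants below are independent of $\ve$. Let $y(x,t)$, $z(x,t)$ be the coordinates of $\vp(x,t)$, and put $U=\vp-\hat\vp$, $R=1-\vr$, and
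\[
I(t)=\ve+\int_0^t\!\!\io A(\vp)\dd x\dd\tau,\qquad I_y(t)=\int_0^t\!\!\io|y|\dd x\dd\tau\le I(t).
\]
We will bound $I_y$ from below and from above in terms of $I$.

The function $R$ is the weak solution of
\begin{equation}\label{R}
\dot R-\Delta R+A(\vp)R=A(\vp),\qquad\partial_nR+R=0,\qquad R(0)=\ve.
\end{equation}
Testing by $R_-$ and $(R-1)_+$ we get $0\le R\le1$, so that $S=-\bar\vp_0R\vp$. Testing by $1$ we get $\bar R\le CI$. Let $u$ be the first eigenfunction of $-\Delta$ with the boundary condition in \eqref{R}, and let $\lambda_1$ be its eigenvalue. It is a product of three cosines, and we may assume that $c\le u\le1$ in $\Omega$. Testing by $u$ gives
\[
\ddt(R,u)+(\lambda_1+1)(R,u)\ge c\io A(\vp)\dd x.
\]
Hence $\bar R\ge cI$. From $\dot{\bar U}=\bar S$, $\bar U(0)=0$ and the monotonicity of $I$ we deduce
\begin{equation}\label{mean}
|\bar U(t)|+|\dot{\bar U}(t)|\le CI(t).
\end{equation}
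Moreover, $\vp\cdot e_y=\sqrt2/3+y$, and $\bar\vp_0\ge c$ by \eqref{b1}. Therefore
\[
\dot{\bar y}=-\bar\vp_0\,\overline{R(\sqrt2/3+y)}\le-cI+\overline{|y|},\qquad\bar y(0)=0.
\]
Integrating twice in time, we get $\int_0^t(t-\tau)I(\tau)\dd\tau\le CI_y(t)$, and so
\begin{equation}\label{low}
t^2I(t/2)\le CI_y(t)\qquad\mbox{for }t\in[0,T].
\end{equation}

The upper bound is where $\alpha<1$ is decisive. It reflects that, by \eqref{P1}, a small displacement in $y$ costs much less energy if it comes with a larger increase of $|z|$ beyond $z_0$.

\begin{propo}\label{p3}
Let $\eta=\frac2{2+\alpha q}-\frac1q$. Then $\eta>0$, and $I_y(t)\le CI(t)^{1+\eta}$ for all $t\in[0,T]$.
\end{propo}

\begin{proof}
The inequality $\eta>0$ is equivalent to $q<2$. We fix $t_0\in(0,T]$ and put
\[
I_0=I(t_0),\qquad\beta=\frac{q^2}{2+\alpha q},\qquad\sigma=I_0^\beta.
\]
Then $\beta<1$, again because $q<2$, and $I_0^{q^2}\sigma^{-\alpha q}=\sigma^2$. Since $I_y\le I$, we may assume that $I_0$ is below any fixed positive constant. In particular, we may assume by \eqref{mean} that $\ve\le\sigma$, and that $|\bar U|+|\dot{\bar U}|\le\sigma/2$ on $[0,t_0]$.

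Fix nonnegative functions $u_\pm\in C_c^\infty(\Omega_\pm)$ with $\bar u_\pm=1$. For $t\in[0,t_0]$ we define the comparison function
\[
v=\hat\vp+\sigma(u_+-u_-)e_z+u_+\bar U(t).
\]
For small $I_0$ it takes values in $\Int\Theta$, and it satisfies
\begin{equation}\label{comp}
\bar v=\bar\vp,\qquad\|v-\hat\vp\|_V+|\dot v|_H\le C\sigma.
\end{equation}
For $v'\in\Theta$ let $\BB(v')=\psi(v')-\psi(\hat\vp)-\nabla_{\!\vp}\psi(\hat\vp)\cdot(v'-\hat\vp)$. This quantity depends on $x$ through $\hat\vp$. We claim that
\begin{equation}\label{breg}
\BB(v)\le C\sigma^2,\qquad\BB(\vp)\ge c\Big(\frac{|y|^q}{A(\vp)^\alpha}\Big)^q,
\end{equation}
where the quotient is read as $0$ if $y=0$.

Outside $\Omega_+\cup\Omega_-$ we have $v=\hat\vp$. In $\Omega_\pm$, both $F$ and its gradient vanish at $\hat\vp$, so that $\BB(v)\le F(v)+C\sigma^2$. In $\Omega_-$, and wherever $u_+=0$ in $\Omega_+$, we have $F(v)=0$. Where $u_+>0$, the coordinates of $v$ satisfy $|y_v|\le CI_0u_+$ and $z_v^2-z_0^2\ge z_0\sigma u_+$. Hence \eqref{P1} gives
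\[
F(v)\le CI_0^{q^2}\sigma^{-\alpha q}u_+^q\le C\sigma^2.
\]
This proves the first inequality in \eqref{breg}. For the second, note that $\nabla_{\!\vp}\psi(\hat\vp)$ is parallel to $e_z$ and that $\psi_0(0,\cdot)$ is convex. Thus $\BB(\vp)\ge\psi_0(y,z)-\psi_0(0,z)=F(y,z)-F(0,z)$, and \eqref{P2} applies.

The function $Z=\vp-v$ has zero mean, and $\hat m$ is constant. Testing \eqref{inv} by $Z$, we therefore obtain
\[
\frac12\ddt(NZ,Z)+(\zeta-\hat\zeta,Z)=(S-\dot v,NZ)-(G-\hat G,Z).
\]
By \eqref{split}, the convexity of $\psi$, \eqref{comp} and \eqref{breg},
\[
(\zeta-\hat\zeta,Z)\ge(\nabla U,\nabla Z)+\io\big(\BB(\vp)-\BB(v)\big)\dd x\ge\frac12|\nabla Z|_H^2+\io\BB(\vp)\dd x-C\sigma^2.
\]
We have $|S|_H\le C|R|_H$ and $|U|_H\le|Z|_H+C\sigma$. As in \eqref{coup}, $|G-\hat G|_H+|\dot w|_H\le C(|U|_H+|w|_H)$. Since $A(\vp)\le C|U|$, equation \eqref{R} gives $\ddt|R|_H^2\le C(|U|_H^2+|R|_H^2)$. Hence $\EE=(NZ,Z)+|w|_H^2+|R|_H^2$ satisfies
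\[
\dot\EE+|\nabla Z|_H^2+2\io\BB(\vp)\dd x\le C\big(\EE+|Z|_H^2+\sigma^2\big),\qquad\EE(0)\le C\sigma^2.
\]
We absorb $|Z|_H^2$ by means of \eqref{int}. Gronwall's lemma then yields
\[
\int_0^{t_0}\!\!\io\BB(\vp)\dd x\dd t\le C\sigma^2=CI_0^{2\beta}.
\]
By \eqref{breg} we have $|y|\le C\BB(\vp)^{1/q^2}A(\vp)^{\alpha/q}$. Since $1/q^2+\alpha/q\le1$, H\"older's inequality gives
\[
I_y(t_0)\le CI_0^{2\beta/q^2+\alpha/q}=CI_0^{1+\eta}.\qedhere
\]
\end{proof}

Combining \eqref{low} with Proposition \ref{p3}, we see that the function $j(t)=t^{-2/\eta}I(t)$ satisfies
\[
j(t/2)\le C_1\,j(t)^{1+\eta}\qquad\mbox{for }t\in(0,T],
\]
with a constant $C_1$ independent of $\ve$. Suppose that $C_1j(t)^\eta\le1$ for some $t$. Then $j(2^{-k}t)\le j(t)$ for all $k$, by induction. This is impossible, because $I\ge\ve$ implies $j(\tau)\to\infty$ as $\tau\to0$. Consequently,
\begin{equation}\label{grow}
\ve+\int_0^t\!\!\io A(\vp)\dd x\dd\tau\ge C_1^{-1/\eta}\,t^{2/\eta}\qquad\mbox{for all }t\in[0,T].
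\end{equation}

\subsection{Proof of Theorem \ref{t3}}\label{c3}

We restore the index $\ve$. The bounds of Proposition \ref{p1} are uniform in $\ve$. By the Aubin--Lions--Simon theorem \cite[Corollary 4]{Sim}, along a sequence $\ve\to0$ the functions $\vp^\ve,w^\ve,\vr^\ve$ converge strongly in $C([0,T];H)$. We may assume that they also converge weakly-star in the spaces given by \eqref{b3}--\eqref{b4}, and that $\zeta^\ve$ converges weakly in $L^2(0,T;V)$.

Then $p^\ve$, $S^\ve$, $G^\ve$ and $A(\vp^\ve)\vr^\ve$ converge strongly in $L^2(0,T;H)$ to the corresponding expressions for the limit. So we can pass to the limit in \eqref{e3}, \eqref{w1} and \eqref{w2}. The inclusion \eqref{w3} is preserved, because the graph of a maximal monotone operator in $L^2(0,T;H)$ is strongly-weakly closed. The limit is thus a weak solution with the initial data $(\hat\vp,0,1)$. By \eqref{grow},
\[
\int_0^t\!\!\io A(\vp)\dd x\dd\tau>0\qquad\mbox{for all }t\in(0,T],
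\]
whereas $A(\hat\vp)=0$.

The system is autonomous. For each $t_*\in[0,T]$ we may therefore follow the stationary solution on $[0,t_*]$, and continue with the solution just constructed, delayed by $t_*$. All these functions are weak solutions with the same data. They are pairwise different, since $t_*$ is the last time at which $\int_0^t\io A(\vp)\dd x\dd\tau$ vanishes.\qed

\end{document}
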